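\documentclass[preprint]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,array,longtable}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\te}{\tilde\eta}
\newcommand{\tq}{\tilde q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title{Nondegeneracy and Morse index of single-node solutions to the Yamabe equation in every odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $n=2k-1\ge3$. We prove that every $O(k)\times O(k)$-invariant solution of the Yamabe equation on $\s^n$ with two nodal domains is nondegenerate in the sense of Duyckaerts, Kenig and Merle. Neves and Pistoia obtained this for $k$ beyond an unspecified threshold and for a profile with an additional reflection symmetry. We remove both restrictions and compute the Morse index, which is $34$, $50$, $60$, $100$ for $k=2,3,4,5$ and $k(k+3)$ for $k\ge6$. The proof places a principal eigenvalue strictly between two consecutive spherical eigenvalues by means of explicit barriers. For a range of groups $O(k)\times O(m)$ covering every $n\ge3$, we also show that invariant solutions are determined up to sign by their number of nodal domains.
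\end{abstract}
\maketitle

\section{Introduction}

This paper concerns sign-changing solutions of
\begin{equation}\label{eqRn}
 -\Delta u=\frac{n(n-2)}4|u|^{p-1}u,\qquad u\in D^{1,2}(\R^n),\qquad p=\frac{n+2}{n-2},\quad n\ge3.
\end{equation}
If $\Pi$ is the stereographic projection from $e_{n+1}$, the substitution $u(z)=\bigl(\frac2{1+|z|^2}\bigr)^{\frac{n-2}2}v(\Pi^{-1}z)$ turns \eqref{eqRn} into
\begin{equation}\label{eqSn}
 -\Delta_{\s^n}v+\frac{n(n-2)}4v=\frac{n(n-2)}4|v|^{p-1}v,\qquad v\in H^1(\s^n).
\end{equation}

Let $\Gamma=O(k)\times O(m)$, with $k+m=n+1$ and $k,m\ge2$. Ding~\cite{Ding} found infinitely many $\Gamma$-invariant solutions by a variational argument. Fern\'andez and Petean~\cite[Theorem~1.2]{FP} showed by shooting that for each $\kappa\ge1$ there is one with exactly $\kappa$ nodal hypersurfaces. For $\kappa=1$ such a solution, or its image in $\R^n$, is called a \emph{single-node solution}. Solutions of another kind, made of many bubbles, go back to del Pino, Musso, Pacard and Pistoia~\cite{dPMPP}.

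Put $L_u=-\Delta-\frac{n(n+2)}4|u|^{p-1}$. The tangent space $\widetilde{\mathcal Z}_u$ to the conformal orbit of $u$ lies in the kernel of $L_u$ in $D^{1,2}(\R^n)$. Following Duyckaerts, Kenig and Merle~\cite{DKM}, $u$ is called \emph{nondegenerate} when the two spaces agree. For multi-bubble solutions, nondegeneracy results are due to Musso and Wei~\cite{MW}, to Medina, Musso and Wei~\cite{MMW} and, for the double crowns in dimensions $n\ge4$, to Liu and Sun~\cite{LS}.

The work closest to ours is that of Neves and Pistoia~\cite{NP}. They take $m=k$ and a single-node solution that is odd under the exchange of the two factors of $\R^k\times\R^k$. They prove that it is nondegenerate for $k\ge k_0$, where $k_0$ is not explicit. Our main result covers the whole range of $k$ and does not assume oddness.

\begin{introtheorem}\label{thm:A}
Let $k\ge2$, $n=2k-1$, and let $u$ be any single-node solution of \eqref{eqRn} associated with $O(k)\times O(k)$. Then $u$ is nondegenerate. The kernel of $L_u$ has dimension $k(k+2)$, with basis
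\begin{equation}\label{eq:basis}
\begin{gathered}
 Z_0=\tfrac{n-2}2u+z\cdot\nabla u,\qquad \partial_iu\quad(1\le i\le n),\\
 |z|^2\partial_iu-2z_iZ_0\quad(1\le i\le k),\qquad
 z_i\partial_ju-z_j\partial_iu\quad(1\le i\le k<j\le n).
\end{gathered}
\end{equation}
The Morse index of $u$ is $34$, $50$, $60$, $100$ for $k=2,3,4,5$, respectively, and $k(k+3)$ for $k\ge6$.
\end{introtheorem}

Oddness turns out to be automatic. This is a case of the next result, which allows any number of nodes and applies to at least one group in each dimension $n\ge3$.

\begin{introtheorem}\label{thm:B}
Let $\Gamma=O(k)\times O(m)$, $n=k+m-1$, and assume
\begin{equation}\label{eq:range}
 2\le m\le k\le\max\{m+1,\,3m-5\}.
\end{equation}
Then, for every $\kappa\ge0$:
\begin{enumerate}
\item[(i)] up to sign, \eqref{eqSn} has exactly one $\Gamma$-invariant solution $v_\kappa$ with $\kappa+1$ nodal domains;
\item[(ii)] the linearized equation at $v_\kappa$ has no nonzero $\Gamma$-invariant solution in $H^1(\s^n)$.
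\end{enumerate}
\end{introtheorem}

In particular, for these groups each of Ding's solutions is, up to sign, one of those of Fern\'andez and Petean. For $m=k$, $\kappa=1$ and odd profiles, Theorem~\ref{thm:B} is proved in \cite{NP}. Our proof transforms the equation into one with a log-concave coefficient. This is the type of condition under which Yanagida~\cite{Ya} proved uniqueness of nodal radial solutions of $\Delta u+K(|x|)|u|^{p-1}u=0$. The new point is its verification; the Wronskian argument that follows it is in the spirit of \cite{KL,Ya,NP}. Uniqueness of radial nodal bound states on hyperbolic space has recently been studied by Badalucco~\cite{Ba}. Since $\Gamma$-invariant solutions correspond conformally to radial solutions on $\mathbb H^m$, part (i) may overlap with that work for some pairs $(k,m)$. We do not use it.

Let us describe the proof of Theorem~\ref{thm:A}. The separation of variables in \cite{NP} is valid for all $k$. It reduces nondegeneracy to the statement that a number $\alpha_*(k)$, defined by a principal eigenvalue, is not an integer. It is shown there that $\alpha_*\ne2$, and that $\alpha_*<3$ for large $k$. The latter inequality turns out to be true exactly when $k\ge6$; for instance, $8<\alpha_*(2)<9$. We therefore need two-sided bounds on a profile that is not explicit. We obtain them from a comparison principle for the logarithmic derivative of the profile, in which the unknown amplitude does not appear. One family of barriers handles all $k\ge8$. For $k\le7$ the argument ends in the positivity of finitely many polynomials with integer coefficients, all listed in Section~\ref{sec:poly}.

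\begin{remark}
When $k\ne m$ or $\kappa\ge2$, we prove nondegeneracy only among $\Gamma$-invariant functions. In particular, we do not determine the full kernel in even dimensions.
\end{remark}

Section~\ref{sec:setting} fixes the notation and states the result on the sphere. Section~\ref{sec:sep} collects what we use from \cite{NP}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:radial}, the number $\alpha_*$ is located in Section~\ref{sec:modes}, and Section~\ref{sec:euclid} returns to $\R^n$.

\section{The equation on the sphere and the single-node profile}\label{sec:setting}

Set
\[
 b=p-1=\frac4{n-2},\qquad c=\frac{n(n-2)}{16},\qquad d=bc=\frac n4.
\]
Outside Section~\ref{sec:radial} we assume $m=k$, so that $n=2k-1$. Write the points of $\s^n$ as $(\cos\frac r2\,\theta,\sin\frac r2\,\omega)$ with $\theta,\omega\in\s^{k-1}$ and $r\in[0,\pi]$, and let $x=\cos r$. An invariant function $v=w(r)=W(x)$ solves \eqref{eqSn} when $W$ is a solution, regular at $x=\pm1$, of
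\begin{equation}\label{eq:W}
 \A W+c(|W|^bW-W)=0,\qquad \A=(1-x^2)\partial_x^2-kx\,\partial_x.
\end{equation}
The operator $\A$ is symmetric for the weight $\varpi=(1-x^2)^{k/2-1}$. By \cite{FP} and \cite[Section~2]{NP}, equation \eqref{eq:W} has an odd, strictly increasing solution with $\beta_*:=W(1)>1$. We denote it by $W$, and the corresponding functions of $r$ and on $\s^n$ by $w$ and $v$. Let
\[
 L_v=-\Delta_{\s^n}+4c(1-p|v|^b),\qquad V=c(p|W|^b-1),\qquad Y=W',
\]
\[
 h_{10}=\tfrac{n-2}2w\cos\tfrac r2+2w'\sin\tfrac r2,\qquad
 h_{01}=\tfrac{n-2}2w\sin\tfrac r2-2w'\cos\tfrac r2 .
\]
Let $\mathcal H_j$ denote the spherical harmonics of degree $j$ on $\s^{k-1}$, and put
\[
 j_2=8,\qquad j_3=4,\qquad j_4=j_5=3,\qquad j_k=2\quad(k\ge6).
\]

\begin{theorem}\label{thm:main}
For every $k\ge2$,
\[
 \ker L_v=\operatorname{span}\{h_{10}\theta_i,\ h_{01}\omega_a,\ w'\theta_i\omega_a:1\le i,a\le k\},
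\]
and $L_v$ has exactly $2\sum_{j=0}^{j_k}\dim\mathcal H_j$ negative eigenvalues, counted with multiplicity.
\end{theorem}

\section{Separation of variables}\label{sec:sep}

On $\mathcal H_j\otimes\mathcal H_\ell$, the \emph{mode} $(j,\ell)$, the equation $L_v\psi=0$ reads
\begin{equation}\label{eq:mode}
 \A h+Vh=\Bigl(\frac{\lambda_j}{2(1+x)}+\frac{\lambda_\ell}{2(1-x)}\Bigr)h,\qquad\lambda_j=j(j+k-2).
\end{equation}
Kernel elements correspond to bounded solutions. The following facts are from \cite{NP}.

\begin{proposition}[Neves--Pistoia]\label{prop:NP}
Let $k\ge2$.
\begin{enumerate}
\item[(a)] $Y>0$ on $[-1,1]$, $W''>0$ on $(0,1)$, and $(w'/w)'<0$ on $(0,\frac\pi2)$.
\item[(b)] As a function of $r$, the solution $\varphi$ of the mode $(0,0)$ with $\varphi(0)=1$, $\varphi'(0)=0$ has one zero in $(0,\frac\pi2)$, and $\varphi(\frac\pi2)<0$, $\varphi'(\frac\pi2)<0$. This mode has trivial kernel.
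\item[(c)] The kernels of the modes $(1,0)$, $(0,1)$, $(1,1)$ are spanned by $h_{10}$, $h_{01}$, $w'$. For $j,\ell\ge1$ the quadratic form of $L_v$ is nonnegative, and the kernel is trivial unless $j=\ell=1$.
\item[(d)] The problem
\begin{equation}\label{eq:eig}
 \A h+Vh=\frac{\Lambda}{2(1+x)}h,\qquad h\text{ bounded},
\end{equation}
has exactly one eigenvalue $\Lambda_*=\alpha_*(\alpha_*+k-2)$ larger than $\lambda_1$; here $\alpha_*>1$. Its eigenfunction $h_*$ is positive on $(-1,1]$ and behaves like $(1+x)^{\alpha_*/2}$ at $-1$.
\end{enumerate}
\end{proposition}

Part (a) is \cite[Lemmas~3.1 and~4.1]{NP}, where the last inequality appears as $G>0$. Part (b) is \cite[Lemmas~4.4, 4.5 and Proposition~4.6]{NP}, part (c) is \cite[Sections~5--7]{NP}, and part (d) is \cite[Lemma~8.1]{NP} after the reflection $x\mapsto-x$.

\section{The mode $(0,0)$: uniqueness and radial nondegeneracy}\label{sec:radial}

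In this section $(k,m)$ satisfies \eqref{eq:range}. Write the points of $\s^n$ as $(\cos t\,\theta,\sin t\,\omega)$, with $\theta\in\s^{k-1}$, $\omega\in\s^{m-1}$, $t\in[0,\frac\pi2]$. Finite-energy solutions are classical, and the invariant ones are the solutions, regular at both endpoints, of
\begin{equation}\label{eq:t}
 a^{-1}(av_t)_t+4c(|v|^bv-v)=0,\qquad a=\cos^{k-1}t\,\sin^{m-1}t.
\end{equation}

\subsection{Auxiliary functions}
Let $\psi_0$ and $\psi_1$ be positive solutions of $(a\psi_t)_t=4ca\psi$, regular at $0$ and at $\frac\pi2$ respectively. The first increases and the second decreases. Normalize them by $a(\psi_{0,t}\psi_1-\psi_0\psi_{1,t})=1$ and, if $k=m$, by $\psi_1(t)=\psi_0(\frac\pi2-t)$. Define
\[
 \mu=\frac{m-1}{n-1},\quad \nu=1-\mu,\quad g_0=a^{\frac1{n-1}}=\sin^\mu t\cos^\nu t,\quad g=a\psi_0\psi_1,\quad y=\frac g{g_0}.
\]
As $t\to0$, $\psi_1$ grows like $t^{2-m}$, or like $|\log t|$ if $m=2$; the same holds for $\psi_0$ at $\frac\pi2$, with $k$ in place of $m$. Thus $y\to0$ at both endpoints, and $\tau=\log(\psi_0/\psi_1)$ ranges over $\R$, with $d\tau=dt/g$. The substitution $v=\sqrt{\psi_0\psi_1}\,\phi(\tau)$ sends $\psi_0,\psi_1$ to $e^{\pm\tau/2}$. It therefore turns \eqref{eq:t} into
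\begin{equation}\label{eq:EF}
 \phi''-\tfrac14\phi+K(\tau)|\phi|^b\phi=0,\qquad K=4c\,y^{2+b/2}.
\end{equation}

\begin{lemma}\label{lem:concave}
The function $f=K'/K$ satisfies $f'<0$ on $\R$.
\end{lemma}
\begin{proof}
Let a dot denote $g_0\,d/dt$. Then $f=(2+\frac b2)\dot y$, and we must show that $\ddot y<0$. The functions $\chi_i=\sqrt{a/g_0}\,\psi_i$ solve $\ddot\chi=Q\chi$, where
\[
 Q=g_0^2\Bigl(\frac{C_1}{\sin^2t}+\frac{C_2}{\cos^2t}\Bigr),\qquad
 C_1=\frac{n-2}4\mu(n\mu-2),\quad C_2=\frac{n-2}4\nu(n\nu-2).
\]
Hence their product $y$ satisfies
\begin{equation}\label{eq:third}
 \ddot y=2Qy+2\dot\chi_0\dot\chi_1,\qquad \dddot y=4Q\dot y+2\dot Qy .
\end{equation}

\emph{The case $m\ge3$.} Here $k\le3m-5$ and $0<C_1\le C_2$. Put $\varrho=Q^{-1/2}$, $s=\sin^2t$ and $D=C_1(1-s)+C_2s$. Then
\[
 \dot\varrho=D^{-3/2}\bigl(\nu C_1(1-s)-\mu C_2s\bigr).
\]
The function $D^{5/2}\,d\dot\varrho/ds$ is affine in $s$. At $s=0$ it equals $-C_1(\nu C_1+\mu C_2)-\frac32\nu C_1(C_2-C_1)<0$. At $s=1$ it equals
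\[
 \tfrac12C_2\bigl(\mu C_2-(2+\mu)C_1\bigr)=\tfrac18C_2(n-2)\mu\,(k-3m+5)\le0 .
\]
So $\ddot\varrho<0$. Let $\Omega=\varrho\dot y-\dot\varrho y$. At both endpoints $\varrho,y\to0$, while $\dot\varrho$ and $\dot y=g_t-g(\mu\cot t-\nu\tan t)$ stay bounded; thus $\Omega\to0$. By \eqref{eq:third},
\[
 \dddot y=4\varrho^{-3}\Omega,\qquad \dot\Omega=\varrho\ddot y-\ddot\varrho y>\varrho\ddot y .
\]
Suppose that $\ddot y\ge0$ at some point. If $\Omega\ge0$ there, then $\Omega$ and $\ddot y$ increase strictly from that point on, which contradicts $\Omega\to0$ at $\frac\pi2$. If $\Omega<0$ there, the same argument applies towards $0$.

\emph{The case $(k,m)=(3,2)$.} We may take $\psi_0=1/\cos t$ and $\psi_1=\operatorname{artanh}(\cos t)/\cos t$. Then $\dot y=\frac23\psi_1-1$, which has negative derivative.

\emph{The case $(k,m)=(2,2)$.} Now $Q=-1/(16g_0^2)$ and $y/g_0=\psi_0\psi_1$, so \eqref{eq:third} gives $\dddot y=-\frac14(\psi_0\psi_1)_t$. The function $l=\psi_{0,t}/\psi_0>0$ solves $l_t=4c-l^2-2l\cot2t$. We have $l_t(0)>0$, and $l_{tt}=4l/\sin^22t>0$ at any zero of $l_t$. Hence $l_t>0$. Consequently $\psi_0\psi_1$ is log-convex and symmetric about $\frac\pi4$, and $\ddot y$ is largest at $\frac\pi4$. At that point $\ddot y=2Qy-2\dot\chi_0^2<0$.
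\end{proof}

Since $K(\pm\infty)=0$, the function $f$ has a unique zero $\tau_0$. When $k=m$ it corresponds to $t=\frac\pi4$, that is, to $x=0$.

\subsection{Monotonicity in the shooting parameter}
For $\beta>0$ let $\phi$ correspond to the solution of \eqref{eq:t} with $v(0)=\beta$, $v_t(0)=0$, and let $\varphi=\partial_\beta\phi$. As $\tau\to-\infty$, both are asymptotic, together with their first derivatives, to positive multiples of $e^{\tau/2}$. Set
\[
 H=\frac{\phi'^2}2-\frac{\phi^2}8+\frac{K|\phi|^{p+1}}{p+1},\qquad
 M=\phi'\varphi-\phi\varphi',\qquad I=\phi'\varphi'-\phi''\varphi=\partial_\beta H.
\]

\begin{lemma}\label{lem:MI}
For every $\beta>0$, $M(\tau_0)>0$ and $I(\tau_0)>0$.
\end{lemma}
\begin{proof}
We work on $(-\infty,\tau_0]$. Since $H(-\infty)=0$ and $H'=fK|\phi|^{p+1}/(p+1)$, we have
\begin{equation}\label{eq:poh}
 \phi'^2-\phi\phi''\ge2H>0.
\end{equation}
Differentiation gives $M'=bK|\phi|^b\phi\varphi$ and $bI'=fM'$. Thus $T=bI-fM$ satisfies $T'=-f'M$. At $-\infty$ both $M$ and $I$ tend to $0$. So does $fM$, because $f(\tau)\int_{-\infty}^\tau K\le K(\tau)$ by Lemma~\ref{lem:concave}. Moreover $M>0$ near $-\infty$.

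Suppose that $M$ has a first zero $\tau_1\le\tau_0$. At $\tau_1$ we have $(\varphi,\varphi')=\lambda(\phi,\phi')$ for some $\lambda$, and $0<T=b\lambda(\phi'^2-\phi\phi'')$. By \eqref{eq:poh}, $\lambda>0$. Then $\phi\varphi>0$ in a punctured neighbourhood of $\tau_1$, whether or not $\phi(\tau_1)=0$. Hence $M'>0$ there, which is impossible at a first zero. So $M>0$ and $T>0$ up to $\tau_0$, where $T=bI$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Existence is \cite[Theorem~1.2]{FP} for $\kappa\ge1$, and $v_0=1$. Write $(\phi,\phi')=\rho(\sin\Theta,\cos\Theta)$ with $\Theta(-\infty)=\arctan2$. Let $\Theta_-(\beta)$ and $H_-(\beta)$ be the values of $\Theta$ and $H$ at $\tau_0$. Since $\partial_\beta\Theta=M/\rho^2$, both are strictly increasing by Lemma~\ref{lem:MI}. Shooting from $t=\frac\pi2$, in the variable $-\tau$, gives strictly increasing functions $\Theta_+$ and $H_+$ in the same way.

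A solution with $\kappa$ zeros, $v(0)=\beta>0$ and $|v(\frac\pi2)|=\gamma$ satisfies
\[
 H_-(\beta)=H_+(\gamma),\qquad \Theta_-(\beta)+\Theta_+(\gamma)=(\kappa+1)\pi .
\]
If two such solutions had $\beta_1<\beta_2$, the first relation would give $\gamma_1<\gamma_2$, contradicting the second. This proves (i).

For (ii), let $\varphi$ come from a nonzero invariant kernel element, and form $M$ and $\phi'\varphi'-\phi''\varphi$ with it. Their product is quadratic in $\varphi$, even in $\phi$, and changes sign when $\tau$ is reversed. On each side of $\tau_0$, the function $\varphi$ is a multiple of the corresponding shooting derivative. Lemma~\ref{lem:MI} then makes the product at $\tau_0$ both positive and negative, a contradiction.
\end{proof}

We record a consequence for $m=k$. Let $W_\beta$ be the solution of \eqref{eq:W} regular at $1$ with $W_\beta(1)=\beta>0$. Since $\Theta_-$ is increasing and $\Theta_-(\beta_*)=\pi$,
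\begin{equation}\label{eq:shoot}
 W_\beta>0\text{ on }[0,1]\ \text{ if }\beta<\beta_*,\qquad W_\beta\text{ has a zero in }(0,1)\ \text{ if }\beta>\beta_* .
\end{equation}

\section{The modes $(j,0)$ and $(0,j)$ with $j\ge2$ for every $k$}\label{sec:modes}

We return to $m=k$. The aim of this section is the following estimate.

\begin{proposition}\label{prop:alpha}
For every $k\ge2$, $\ j_k<\alpha_*<j_k+1$.
\end{proposition}

\subsection{Comparison functions for the profile}
Set $\eta=W/W'$ and $q=W''/W'$. Both are odd, and $\eta'=1-q\eta$. By Proposition~\ref{prop:NP}(a), on $(0,1)$,
\begin{equation}\label{eq:basic}
 0<\eta<x,\qquad 0<q<\frac1\eta+\frac x{1-x^2};
\end{equation}
the last inequality says that $-w'/w=\sqrt{1-x^2}/\eta$ decreases in $x$. For arbitrary functions $\tq,\te$ define
\[
 J[\tq]=kx-(1-x^2)\tq,\qquad
 \F[\tq,\te]=J[\tq]'-d+J[\tq]\Bigl(\tq-\frac p{\te}\Bigr).
\]
Equation \eqref{eq:W} states that $J[q]=c(W^b-1)\eta$ on $(0,1]$. Differentiating it gives $\F[q,\eta]=0$. If $\tq=(1-\te')/\te$, then $\te^2\F[\tq,\te]$ equals
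\begin{equation}\label{eq:N}
 \NN[\te]=(1-x^2)\bigl[\te\te''+(1-\te')(2\te'+b)\bigr]-x\te\bigl[(k+2)\te'+\tfrac32b\bigr]+\tfrac{2k+1}4\te^2 .
\end{equation}
In particular $\NN[W_\beta/W_\beta']=0$, for every $\beta$, wherever $W_\beta$ and $W_\beta'$ are positive.

A \emph{trial function} is a smooth $\te$ on $[0,1]$ with $\te(0)=0$, $\te'(0)=1$ and $\te>0$ on $(0,1]$. We associate with it $\tq=(1-\te')/\te$, extended oddly to $[-1,0)$. When $\te=U/U'$, one has $\tq=U''/U'$ and
\begin{equation}\label{eq:E}
 \NN[\te]=\frac U{U'^3}\,\mathcal E[U],\qquad \mathcal E[U]=E'U-pEU',\qquad E=cU-\A U .
\end{equation}

\begin{lemma}\label{lem:barrier}
Let $\te$ be a trial function.
\begin{enumerate}
\item[(i)] Assume $\NN[\te]>0$ on $(0,1]$. Assume also that $J[\tq]'\ge d$ on $(0,1]$, or that $\F[\tq,x]>0$ on $(0,1]$. Then $q<\tq$ on $(0,1]$.
\item[(ii)] Assume $\NN[\te]<0$ on $(0,1]$, and let $q_0=kx/(1-x^2)$. Then $q\ge\min\{\tq,q_0\}$ on $(0,1)$, with strict inequality near $1$.
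\end{enumerate}
\end{lemma}
\begin{proof}
We use a sweeping argument with $G_\beta=W_\beta-\te W_\beta'$ and $\eta_\beta=W_\beta/W_\beta'$.

\emph{Step 1. In case (i), $\eta\ge\te$.} We have $G_1\equiv1$. Suppose that there is a first $\beta\in(1,\beta_*)$ for which $G_\beta$ vanishes at some $x_1\in[0,1]$. By \eqref{eq:shoot}, $x_1>0$ and $W_\beta'(x_1)>0$. Thus $\eta_\beta-\te$ has a local minimum, equal to $0$, at $x_1$. If $x_1<1$, then $\eta_\beta'=\te'$ and $\eta_\beta''\ge\te''$ there. If $x_1=1$, then $\eta_\beta'(1)\le\te'(1)$. In both cases \eqref{eq:N} gives $0=\NN[\eta_\beta]\ge\NN[\te]>0$ at $x_1$, which is absurd. Now let $\beta\uparrow\beta_*$.

\emph{Step 2. In case (ii), $\eta\le\te$.} For $\beta>\beta_*$ let $x_\beta\in(0,1)$ be the largest zero of $W_\beta$. It is simple, depends continuously on $\beta$, and tends to $0$ as $\beta\downarrow\beta_*$. As $\beta\to\infty$, the function $s\mapsto\beta^{-1}W_\beta\bigl(\cos(s/\sqrt{c\beta^b})\bigr)$ converges in $C^2_{\rm loc}$ to the radial solution of $\Delta\vartheta+|\vartheta|^b\vartheta=0$ in $\R^k$ with $\vartheta(0)=1$. Since $p$ is subcritical in $\R^k$, $\vartheta$ has a first zero \cite{Fo}, and $\vartheta'(s)/s$ is bounded above by a negative constant up to that zero. Hence $x_\beta\to1$, and $W_\beta'\ge C\beta^{1+b}$ on $[x_\beta,1]$ with $C>0$. So $G_\beta<0$ on $[x_\beta,1]$ for large $\beta$.

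Decrease $\beta$. As $G_\beta(x_\beta)<0$, a first contact would occur at some $x_1\in(x_\beta,1]$. There the argument of Step~1, with the inequalities reversed, gives $0=\NN[\eta_\beta]\le\NN[\te]<0$. Now let $\beta\downarrow\beta_*$.

\emph{Step 3. Proof of (i).} We claim that $\F[\tq,\eta]>0$ at $x=1$ and at every point of $(0,1)$ where $q=\tq$. If $J[\tq]\ge0$, as is the case at $1$, Step~1 gives $\F[\tq,\eta]\ge\F[\tq,\te]>0$. Let $J[\tq]<0$ and $q=\tq$. Then $\F[\tq,\eta]>\F[\tq,x]$, since $\eta<x$. Also $x/(1-x^2)<q/k$, so \eqref{eq:basic} yields $q\eta<k/(k-1)<p$, and hence $\F[\tq,\eta]>J[\tq]'-d$. Either hypothesis now proves the claim.

Recall that $\F[q,\eta]=0$. At $x=1$ this gives $\F[\tq,\eta]=(k+2)(\tq-q)$, so $\tq(1)>q(1)$. At a largest zero of $\tq-q$ in $(0,1)$ it would give $\F[\tq,\eta]=-(1-x^2)(\tq-q)'\le0$, against the claim.

\emph{Step 4. Proof of (ii).} Where $W\le1$ we have $J[q]\le0$, that is, $q\ge q_0$. The set $\{W>1\}$ is an interval ending at $1$, on which $J[q]>0$. At $x=1$, and at any point of this interval where $q=\tq$, Step~2 gives $\F[\tq,\eta]\le\F[\tq,\te]<0$. As in Step~3, it follows that $q>\tq$ on the whole interval.
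\end{proof}

\subsection{Comparison functions for the principal eigenvalue}
For a Lipschitz function $S\ge0$ on $[-1,1]$ put $R=1+(1-x)S$ and
\[
 B[S,\tq]=k+(1-x^2)S'+(1-x)S^2+\bigl(1-(k+1)x\bigr)S+2(1+x)R\,\tq .
\]
We call $S$ \emph{admissible} if, almost everywhere,
\begin{equation}\label{eq:adm}
 R^2+(1-x^2)R'=1+(1-x)^2\bigl[S+S^2+(1+x)S'\bigr]\ge0 .
\end{equation}
This is automatic where $S'\ge0$. The next lemma is a variant of Barta's inequality~\cite{Barta}. A one-sided bound for $q$ on $(0,1)$ suffices in it, although that bound is reversed on $(-1,0)$.

\begin{lemma}\label{lem:barta}
Let $S$ be admissible, let $\Lambda\in\R$, and let $\tq$ be odd, bounded, continuous on $(0,1)$ and not identically equal to $q$ there.
\begin{enumerate}
\item[(i)] If $q\le\tq$ on $(0,1)$ and $2B[S,\tq]\le\Lambda$ a.e.\ on $(-1,1)$, then $\Lambda_*<\Lambda$.
\item[(ii)] If $q\ge\tq$ on $(0,1)$ and $2B[S,\tq]\ge\Lambda$ a.e.\ on $(-1,1)$, then $\Lambda_*>\Lambda$.
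\end{enumerate}
\end{lemma}
\begin{proof}
Let $\check h(x)=h_*(-x)$. By \eqref{eq:eig}, the Wronskian $(1-x^2)^{k/2}(h_*'\check h-h_*\check h')$ has derivative $-\Lambda_*x\varpi h_*\check h/(1-x^2)$, and it vanishes at $1$. It is therefore positive on $(0,1)$, and so $h_*>\check h$ there.

Define $\chi>0$ by $\chi'/\chi=(1+S)/(1+x)$ and $\chi(0)=1$. The logarithmic derivative of $\chi/\sqrt{1-x^2}$ is $R/(1-x^2)$. By \eqref{eq:adm}, the function $\chi R/\sqrt{1-x^2}$ is nondecreasing. Hence $\Psi=h_*\chi R$ satisfies $\Psi(x)>\Psi(-x)$ on $(0,1)$.

Differentiating \eqref{eq:W} gives $(\A+V)Y=(k+2xq)Y$, and from this
\[
 (\A+V)(Y\chi)=\frac{B[S,q]}{1+x}\,Y\chi .
\]
Apply Green's identity to $Y\chi$ and $h_*$. The boundary terms vanish, since both functions are $C^1$ at $1$ and $\chi=O(1+x)$, $\chi'=O(1)$ at $-1$. Using $B[S,q]=B[S,\tq]+2(1+x)R(q-\tq)$ and the parities, we obtain
\[
 \int_{-1}^1\frac{\varpi h_*Y\chi}{1+x}\Bigl(B[S,\tq]-\frac{\Lambda_*}2\Bigr)dx
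 =2\int_0^1\varpi Y(\tq-q)\bigl[\Psi(x)-\Psi(-x)\bigr]dx .
\]
The right side is positive in case (i) and negative in case (ii).
\end{proof}

For the constant $S=\frac{\alpha-2}2$, $\alpha\ge2$, one finds
\[
 B[S,\tq]-\tfrac12\alpha(\alpha+k-2)=(1+x)\Bigl[\bigl(\alpha-(\alpha-2)x\bigr)\tq-\tfrac14\alpha(\alpha+2k-2)+k\Bigr].
\]
If $q<\tq$ on $(0,1)$, the bracket is negative for $x<0$, and Lemma~\ref{lem:barta} shows that
\begin{equation}\label{eq:test}
 \bigl(\alpha-(\alpha-2)x\bigr)\tq\le\tfrac14\alpha(\alpha+2k-2)-k\ \text{ on }(0,1)\quad\Longrightarrow\quad\alpha_*<\alpha .
\end{equation}
For $\alpha=3$ this corresponds to the test function of \cite[Lemma~8.5]{NP}. Taking $S=0$ and $\tq=0$ in Lemma~\ref{lem:barta}(ii) gives $\Lambda_*>2k$, that is,
\begin{equation}\label{eq:two}
 \alpha_*>2\qquad\text{for every }k\ge2 .
\end{equation}

\subsection{The case $k\ge8$}

\begin{lemma}\label{lem:large}
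If $k\ge8$, then $\alpha_*<3$.
\end{lemma}
\begin{proof}
Put
\[
 \gamma=\frac{2k+3}4\ge\frac{19}4,\qquad t=\frac x{3-x},\qquad X=(1+t)^{\gamma-1}-1,\qquad \te=\frac{3X}{(\gamma-1)(1+t)^\gamma}.
\]
This is a trial function with $\tq=\gamma/(3-x)$. By \eqref{eq:test} it suffices to verify the hypotheses of Lemma~\ref{lem:barrier}(i). For any $\tq\ge0$,
\begin{equation}\label{eq:side}
 J[\tq]'-d\ge\tfrac{2k+1}4-(1-x^2)\tq' ,
\end{equation}
and here the right side is at least $\gamma-\frac12-\frac\gamma8>0$. Next set
\[
 \hat J=\frac{1+t}3J[\tq]=\frac\gamma9(8t^2+16t-1)-\frac32t,\qquad C=\gamma-\frac12+\frac32t,\qquad\delta=\frac{2\gamma-4}{2\gamma-3}\in\Bigl(\frac56,1\Bigr).
\]
Then $J[\tq]'-d+J[\tq]\tq=C+(\gamma+1)\hat J$ and $p(\gamma-1)=\gamma+1-\delta$. Therefore
\[
 X\,\F[\tq,\te]=X(C+\delta\hat J)-(\gamma+1-\delta)\hat J .
\]
If $\hat J\le0$ this is positive, because $\hat J\ge-\gamma/9$. Let $\hat J>0$. Taylor's formula gives $X\ge(\gamma-1)(t+\frac{11}8t^2)$. Writing $e=\gamma-\frac{19}4\ge0$, we get
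\[
 X\,\F[\tq,\te]\ge(\gamma-1)\bigl(t+\tfrac{11}8t^2\bigr)\bigl(C+\tfrac56\hat J\bigr)-\bigl(\gamma+\tfrac16\bigr)\hat J=\frac{\Phi_0}{6912}+\frac{\Phi_1}{1728}e+\frac{\Phi_2}{432}e^2,
\]
where
\begin{align*}
 \Phi_0&=17936-137240t+181187t^2+350910t^3+125400t^4\ge17936-151277t+321551t^2,\\
 \Phi_1&=1856-14640t+24482t^2+41394t^3+14960t^4\ge1856-16296t+41039t^2,\\
 \Phi_2&=48-376t+795t^2+1200t^3+440t^4\ge48-376t+795t^2.
\end{align*}
In the first two lines we used $t^3\ge\frac25t^2-\frac1{25}t$. The three quadratics have negative discriminant. Hence $\NN[\te]>0$ on $(0,1]$.
\end{proof}

\subsection{The cases $2\le k\le7$}
The labels (P1)--(P23) refer to the table in Section~\ref{sec:poly}, where each of the corresponding expressions is written as a polynomial that is positive on $[0,1]$.

\begin{lemma}\label{lem:upper}
If $2\le k\le7$, then $\alpha_*<j_k+1$.
\end{lemma}
\begin{proof}
In each case we first obtain $q<\tq$ from Lemma~\ref{lem:barrier}(i).

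\emph{The case $k=2$.} Take $\te=x-\frac9{11}x^3$, so that $\tq=27x/(11-9x^2)$. The hypotheses of Lemma~\ref{lem:barrier}(i) are (P1) and (P2). Take $S=4+4x$. For $x\le0$ we have $B[S,\tq]\le26+8x-32x^2-16x^3\le26$. For $x\ge0$ we have $2B[S,\tq]<81$ by (P3). Thus $\Lambda_*<81=\lambda_9$.

\emph{The case $k=3$.} Take $\te=x-\frac23x^2$, so that $\tq=4/(3-2x)$. Use (P4), and \eqref{eq:side} with $(1-x^2)\tq'\le\frac85<\frac74$. Since $(5-3x)\tq\le8<\frac{33}4$, \eqref{eq:test} gives $\alpha_*<5$.

\emph{The cases $k=4,5$.} Take $\te=\frac18x(2-x)(4-x)$, so that $\tq=3/(2-x)$. Use (P5), (P6), and \eqref{eq:side} with $(1-x^2)\tq'\le1$. Since $(4-2x)\tq=6\le k+2$, \eqref{eq:test} gives $\alpha_*<4$.

\emph{The case $k=6$.} Take $\te=U/U'$ with
\[
 U=100x+10x^2+108x^3-46x^4+35x^5 ,
\]
and use \eqref{eq:E}, (P7) and (P8). With $z=1-x$, let
\[
 S=\tfrac1{100}(51+34z+90z^3)\ \text{ for }x\ge0,\qquad S=(1+x)\bigl(\tfrac74-x\bigr)\ \text{ for }x\le0 .
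\]
This function is continuous and increases for $x<0$. For $x>0$ the bracket in \eqref{eq:adm} is at least $z(1.02-5.4z+4.5z^2)\ge-0.6$. So $S$ is admissible. By (P9) and (P10), $2B[S,\tq]<21$. Thus $\Lambda_*<21=\lambda_3$.

\emph{The case $k=7$.} Take $\te=U/U'$ with $U=24x+6x^2+24x^3-9x^4+8x^5$, and use (P11) and (P12). Then (P13) and \eqref{eq:test} give $\alpha_*<3$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $2\le k\le5$, then $\alpha_*>j_k$.
\end{lemma}
\begin{proof}
\emph{The case $k=4$.} Since $h_*>0$, the quadratic form of \eqref{eq:eig} with $\Lambda=\Lambda_*$ is nonnegative. Test it with $\max\{W,0\}$ and use \eqref{eq:W}. This gives
\[
 \Lambda_*\int_0^1\frac{\varpi W^2}{2(1+x)}\ge b\int_0^1\varpi\bigl[(1-x^2)W'^2+cW^2\bigr]\ge b(k+c)\int_0^1\varpi W^2 .
\]
The second inequality holds because $x$ is the first eigenfunction of $-\A$ on $(0,1)$ vanishing at $0$, with eigenvalue $k$. Here $\varpi=1-x^2$ and $b(k+c)=\frac{99}{20}$. As $W/x$ increases, Chebyshev's integral inequality yields
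\[
 \frac{\int_0^1\varpi W^2/(2+2x)}{\int_0^1\varpi W^2}\le\frac{\frac12\int_0^1x^2(1-x)}{\int_0^1x^2(1-x^2)}=\frac5{16}.
\]
Hence $\Lambda_*\ge\frac{396}{25}>15=\lambda_3$.

In the other cases we combine Lemmas~\ref{lem:barrier}(ii) and~\ref{lem:barta}(ii), applying the latter to the odd extension of $\min\{\tq,q_0\}$. Since $B[S,\cdot]$ is increasing, $\Lambda_*>\Lambda$ follows once $S$ is admissible and
\[
 \NN[\te]<0\text{ on }(0,1],\qquad 2B[S,\tq]\ge\Lambda\text{ on }(-1,1),\qquad 2B[S,q_0]\ge\Lambda\text{ on }(0,1).
\]

\emph{The case $k=2$.} Take $\te=\frac1{28}(28x-20x^3-3x^5+x^7)$, $S=7$ and $\Lambda=64=\lambda_8$. The three conditions are (P14)--(P16). Formula (P15) also holds for $x<0$, where the polynomial is at least $364+(500-200-400-24-14)|x|>0$.

\emph{The case $k=3$.} Take $\te=x(11-3x^2)/(11+8x^2)$, $S=3-\frac32x$ and $\Lambda=20=\lambda_4$. Since $S+S^2\ge\frac{15}4>3\ge-(1+x)S'$, the function $S$ is admissible. The three conditions are (P17)--(P19). Formula (P18) also holds for $x<0$, where the polynomial is at least $1694-417-744-216>0$.

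\emph{The case $k=5$.} Take $\te=U/U'$ with $U=10x+11x^3-6x^4+4x^5$, and $\Lambda=18=\lambda_3$. With $z=1-x$, let
\[
 S=\tfrac7{10}+\tfrac32z^2\ \text{ for }x\ge0,\qquad S=\tfrac{11}5\ \text{ for }x\le0 .
\]
For $x>0$ the bracket in \eqref{eq:adm} is at least $1.19-6z+6.6z^2>-1$, so $S$ is admissible. The conditions are (P20)--(P23).
\end{proof}

\subsection{The polynomial inequalities}\label{sec:poly}
Let $P$ be a polynomial of degree $D$ and $[x_0,x_1]$ an interval. If $P(x_0+(x_1-x_0)\xi)=\sum_ja_j\xi^j$, then
\[
 P=\sum_{i=0}^Db_i\binom Di\xi^i(1-\xi)^{D-i},\qquad b_i=\sum_{j\le i}\binom ij\binom Dj^{-1}a_j .
\]
So $P>0$ on the interval if all the Bernstein coefficients $b_i$ are nonnegative and $b_0,b_D>0$.

Rows (P1)--(P13) use the functions chosen in Lemma~\ref{lem:upper}, and rows (P14)--(P23) those chosen in Lemma~\ref{lem:lower}. We abbreviate $\NN=\NN[\te]$, $\mathcal E=\mathcal E[U]$, $B=B[S,\tq]$, $B_0=B[S,q_0]$ and $s=x^2$. For $x\in(0,1)$, each expression expands to the polynomial whose exact coefficients are listed in increasing order of degree. The variable is $s$ in the starred rows and $x$ in the others. When $[0,1]$ is cut into $N$ equal intervals, all Bernstein coefficients on all of them are at least the number in the last column. In (P4) the only zero is $b_1$ on $[\frac34,1]$, where the coefficients are $\frac{37}{16},0,\frac5{12},3$. Thus every polynomial in the table is positive on $[0,1]$.

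{\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{longtable}{lcl>{\raggedright\arraybackslash}p{6.6cm}cr}
 &$k$&expression&coefficients&$N$&bound\\\hline\endhead
P1$^*$&2&$484\,\NN/s$&$517$, $-918$, $405$&1&4\\
P2$^*$&2&$4(11-9s)^2\F[\tq,x]$&$517$, $-1818$, $2025$&2&62\\
P3&2&$(11-9x^2)(81-2B(x))$&$319$, $-716$, $-97$, $928$, $-144$, $-288$&4&2\\
P4&3&$36\,\NN/x$&$112$, $-285$, $212$, $-36$&4&0\\
P5&4&$1280\,\NN/(3x(4-x))$&$288$, $-848$, $836$, $-280$, $25$&2&6\\
P6&5&$1792\,\NN/(x(4-x))$&$1056$, $-3632$, $4204$, $-1568$, $175$&2&41\\
P7&6&$36\,\mathcal E$&$104000$, $-892400$, $1456600$, $6507880$, $-19892720$, $11364976$, $10826290$, $-14236400$, $10411870$, $-5506375$&4&6000\\
P8&6&$36\,xU'\F[\tq,x]$&$1040$, $-9132$, $11860$, $73876$, $-134136$, $206675$&4&8\\
P9&6&$5000\,U'(x)(21-2B(x))$&$1627500$, $-10686000$, $16322400$, $49958780$, $-228711139$, $399922443$, $-418132604$, $291601600$, $-135557280$, $43895700$, $-11412900$, $1417500$&2&20000\\
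P10&6&$8\,U'(x)(21-2B(-x))$&$60$, $33264$, $-76492$, $-12436$, $128089$, $-78413$, $-9697$, $53801$, $-4056$, $-2800$&2&60\\
P11&7&$\frac{11}3\,\mathcal E$&$1440$, $-6912$, $9684$, $30006$, $-107910$, $72573$, $49590$, $-58901$, $44082$, $-27280$&4&20\\
P12&7&$\frac{11}3\,xU'\F[\tq,x]$&$60$, $-318$, $333$, $2070$, $-3051$, $5390$&2&4\\
P13&7&$\frac13U'\bigl(\frac{17}4-(3-x)\tq\bigr)$&$22$, $-123$, $258$, $-247$, $110$&2&$2/5$\\\hline
P14$^*$&2&$-3136\,\NN/s$&$560$, $-960$, $280$, $1096$, $-1461$, $614$, $-117$&1&12\\
P15&2&$14(\te/x)(B(x)-32)$&$364$, $-500$, $-200$, $400$, $-24$, $-56$, $6$, $14$&4&1\\
P16&2&$\frac12(1-x)(B_0-32)$&$13$, $-32$, $21$&4&$3/4$\\
P17$^*$&3&$-12(11+8s)^3\NN/s$&$19965$, $-35090$, $12573$, $3128$&1&576\\
P18&3&$4(121+55x^2-24x^4)(B(x)-10)$&$1694$, $-3630$, $8393$, $-13915$, $7793$, $417$, $-744$, $216$&2&100\\
P19&3&$4(1-x)(B_0-10)$&$14$, $-44$, $93$, $-48$, $9$&1&3\\
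P20&5&$-28\,\mathcal E/x$&$3740$, $-8640$, $-50984$, $186060$, $-119211$, $-107466$, $171280$, $-135432$, $62640$&2&48\\
P21&5&$100\,U'(x)(B(x)-9)$&$40$, $11000$, $-21048$, $-69028$, $273276$, $-382830$, $297165$, $-131625$, $27900$, $-4500$&2&40\\
P22&5&$25\,U'(x)(B(-x)-9)$&$760$, $-6050$, $17328$, $3919$, $-13224$, $17820$&4&60\\
P23&5&$100(1-x)(B_0-9)$&$4$, $72$, $3054$, $-4290$, $3285$, $-1350$, $225$&1&4\\\hline
\end{longtable}}

\begin{proof}[Proof of Proposition~\ref{prop:alpha}]
The upper bounds are Lemmas~\ref{lem:large} and~\ref{lem:upper}. The lower bounds are Lemma~\ref{lem:lower} for $k\le5$ and \eqref{eq:two} for $k\ge6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:alpha}, $\alpha_*$ is not an integer. Proposition~\ref{prop:NP}(d) then shows that the modes $(j,0)$ with $j\ge2$ have trivial kernel. Reflection gives the same for $(0,j)$. The remaining modes are described by Proposition~\ref{prop:NP}(b),(c), and the formula for the kernel follows.

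We now count negative directions. The modes with $j,\ell\ge1$ have none. For $j\ge1$, the index of the ordinary differential operator in the mode $(j,0)$ or $(0,j)$ is the number of eigenvalues of \eqref{eq:eig} larger than $\lambda_j$. This is $1$ for $j\le j_k$ and $0$ otherwise, and it is counted $\dim\mathcal H_j$ times. The mode $(0,0)$ splits into a Dirichlet and a Neumann problem at $r=\frac\pi2$. By Proposition~\ref{prop:NP}(b), the Pr\"ufer angle of $\varphi$ at $\frac\pi2$ lies in $(\pi,\frac{3\pi}2)$, so each of the two has exactly one negative eigenvalue. The total is $2\sum_{j=0}^{j_k}\dim\mathcal H_j$.
\end{proof}

\section{Nondegeneracy and Morse index in Euclidean space}\label{sec:euclid}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:B}(i), $u$ is the stereographic image of $v$ or of $-v$. The substitution preceding \eqref{eqSn} is an isomorphism from $H^1(\s^n)$ onto $D^{1,2}(\R^n)$ that carries the quadratic form of $L_v$ to that of $L_u$. It therefore preserves the kernel and the Morse index.

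The functions \eqref{eq:basis} lie in $\widetilde{\mathcal Z}_u$. By the direct computation in \cite[Section~9]{NP}, which is valid for every $k\ge2$, their images on the sphere form a basis of the span of $h_{10}\theta_i$, $h_{01}\omega_a$ and $w'\theta_i\omega_a$. By Theorem~\ref{thm:main} this span is $\ker L_v$. Hence \eqref{eq:basis} is a basis of $\ker L_u$, and $\ker L_u=\widetilde{\mathcal Z}_u$. Finally,
\[
 2\sum_{j=0}^{j_k}\dim\mathcal H_j=2\binom{k+j_k-1}{k-1}+2\binom{k+j_k-2}{k-1},
\]
which equals $34$, $50$, $60$, $100$ for $k=2,3,4,5$ and $k(k+3)$ for $k\ge6$.
\end{proof}

\end{document}
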